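\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\lcm}{\operatorname{lcm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Double decompositions of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30D05; Secondary 30D20, 30F20}
\keywords{Ritt's second theorem, entire functions, fiber products, pseudo-prime functions}

\begin{abstract}
We extend Ritt's second theorem from polynomials to entire functions of arbitrary growth and with arbitrary singular values. Namely, we list all pairs of entire functions $f,g$ for which the curve $f(x)=g(y)$ is irreducible and the equation $f\circ u=g\circ v$ has non-constant entire solutions. If $f$ is a polynomial, we solve the equation without the irreducibility assumption. As an application, we determine the polynomials that preserve pseudo-primality of entire functions.
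\end{abstract}

\maketitle

\section{Introduction}

A {\it decomposition} of an entire function is its representation as a composition of two entire functions. The extent to which decompositions are unique is governed by the equation
\begin{equation}\label{main}
f\circ u=g\circ v
\end{equation}
in non-constant entire functions. Its solvability in $u,v$ is unchanged if $f,g$ are replaced by $\mu\circ f\circ\nu_1$, $\mu\circ g\circ\nu_2$, where $\mu,\nu_1,\nu_2$ are polynomials of degree one. We call such pairs {\it equivalent}, and use the same word for single functions. A pair $f,g$ is {\it irreducible} if the analytic curve $f(x)=g(y)$ in $\C^2$ is irreducible.

For polynomials the problem was solved by Ritt \cite{R}. His second theorem says that if \eqref{main} has a polynomial solution and the degrees of $f,g$ are coprime, then, up to order, the pair is equivalent to $x^n,\ y^rh(y)^n$ or to a pair of Chebyshev polynomials $T_n,T_m$. Pairs of coprime degrees are irreducible, and irreducibility is the form of this hypothesis that makes sense for transcendental functions.

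For entire functions, equation \eqref{main} has been solved under various restrictions. Polynomial $u,v$ were treated by Baker and Gross \cite{BG} for $f=g$, and in general in \cite{P07}. Pakovich \cite{P10} described the solutions with polynomial $f,g$, using the classification of decompositions of Laurent polynomials \cite{P09} (see also \cite{BT}). Ng and Yang \cite{NY} obtained uniqueness theorems when $f,g$ or $u,v$ are polynomials, under primality assumptions. Recently Ma, Wang and Yao \cite{MWY} settled the case where $f=g$ is periodic. For common right factors, see Eremenko and Rubel \cite{ER} and Ng \cite{Ng}. The absence of an analogue of Ritt's theorem for general entire functions was pointed out in \cite{P10}. Our main result is such an analogue.

\begin{theorem}\label{t1}
Let $f,g$ be an irreducible pair of non-constant entire functions, not both polynomials. Then \eqref{main} has a solution in non-constant entire functions if and only if, up to order, the pair is equivalent to one of the following, where $h,h_1,h_2$ are entire and $P,P_1,P_2$ are polynomials:
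\begin{enumerate}
\item[1)] $f=x^n$, \ $g=y^rh^n$, where $n\geq1$, $r\geq 0$;
\item[2)] $f=e^x$, \ $g=ye^{h}$;
\item[3)] $f=x^2$, \ $g=(y^2-1)h^2$;
\item[4)] $f$ is $T_n$ with $n\geq3$, $\cos x$ or $\cos\sqrt x$, and $g^2-1=Ph^2$, where $\deg P\leq2$;
\item[5)] $f=T_3$, \ $g^2-1=Ph^2$, where $\deg P=3$;
\item[6)] $f=T_4$, \ $g+1=P_1h_1^2$, \ $g-1=P_2h_2^2$, where $\deg P_1=1$, $\deg P_2=2$.
\end{enumerate}
\end{theorem}

Families 5) and 6) have no polynomial members, since for a polynomial $g$ the degree of $g^2-1$ is even. Both contain irreducible pairs (see Section \ref{s6}).

If one of the outer functions is a polynomial, the irreducibility assumption can be dropped.

\begin{theorem}\label{t2}
Suppose that \eqref{main} holds, $f$ is a polynomial and $g$ is transcendental. Then there exist polynomials $U,f_1$ and an entire function $g_1$ such that
$$f=U\circ f_1,\qquad g=U\circ g_1,\qquad f_1\circ u=g_1\circ v,$$
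and $f_1,g_1$ is equivalent to a pair from the list of Theorem \ref{t1}.
\end{theorem}

We do not treat reducible pairs in which both $f$ and $g$ are transcendental.

A transcendental entire function is {\it pseudo-prime} if it is not of the form $A\circ B$ with $A$ transcendental meromorphic and $B$ transcendental entire. Song and Huang \cite{SH} showed that $\sin z\,e^{\cos z}$ is pseudo-prime, although its square $((1-y^2)e^{2y})\circ\cos z$ is not. This raises the question whether a polynomial without quadratic right factors preserves pseudo-primality (see \cite{Ng} for partial results). Family 5) gives a negative answer, and there is no further obstruction.

\begin{theorem}\label{t3}
Let $f$ be a non-constant polynomial. Then $f\circ u$ is pseudo-prime for every pseudo-prime transcendental entire function $u$ if and only if $f$ has no right factor equivalent to $x^2$ or to $T_3$.
\end{theorem}

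In the algebraic case, the monodromy of the curve $f(x)=g(y)$ is the product of the monodromy actions of $f$ and $g$, and its genus is found by counting cycles (see \cite[Section 2]{P09}). For entire functions there are two difficulties. The singular values may fill the plane, so that there is no monodromy in the usual sense. Moreover, counting gives only densities, and ramification of density zero escapes it.

In Section \ref{s2} we deal with the second difficulty by proving a theorem on products of infinite permutation actions. In Section \ref{s3} we deal with the first, by restricting an entire function to the preimage of a generic square grid. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Products of parabolic trees}\label{s2}

This section is purely combinatorial.

\subsection{Preliminaries}
A {\it system} is a finite or countable set $X$ with permutations $\alpha_1,\dots,\alpha_k$. The indices $1,\dots,k$ are called {\it colors}. Products of systems carry the diagonal action. A system is {\it elementary} if at most one $\alpha_j$ is non-trivial, or if exactly two are non-trivial and both are involutions.

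Let $\Gamma(X)$ be the following bipartite graph. Its vertices are the points of $X$ and the pairs $(j,\sigma)$, where $\sigma$ is a cycle of $\alpha_j$ (fixed points and infinite cycles included), and $x$ is joined to $(j,\sigma)$ if $x\in\sigma$. Denote its first Betti number by $b(X)$. We call $X$ a {\it tree} if $\Gamma(X)$ is a tree. Simple closed paths in a graph will be called {\it circuits}.

For a finite non-empty $\Sigma\subset X$, let $\Gamma(\Sigma)$ be the subgraph formed by the edges at the points of $\Sigma$. If $c_j(\Sigma)$ is the number of cycles of $\alpha_j$ meeting $\Sigma$, the Euler characteristic of $\Gamma(\Sigma)$ is
\begin{equation}\label{chi}
\chi(\Sigma)=\sum_{j=1}^kc_j(\Sigma)-(k-1)|\Sigma|.
\end{equation}

\begin{lemma}\label{count}
Suppose that for each color $j$ we are given a forest with vertex set $\Sigma$, each edge of which joins two points of one cycle of $\alpha_j$. If these forests have at least $|\Sigma|$ edges in total, then $\Gamma(\Sigma)$ contains a circuit.
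\end{lemma}

\begin{proof}
The $j$th forest has at most $|\Sigma|-c_j(\Sigma)$ edges, so $\chi(\Sigma)\leq0$.
\end{proof}

We give a transitive system the word metric defined by $\alpha_j^{\pm1}$. We call it {\it parabolic} if there exist finitely supported real functions $\varphi_\nu$ on $X$ tending pointwise to $1$ such that
$$E(\varphi_\nu)=\sum_{x,j}\bigl(\varphi_\nu(\alpha_jx)-\varphi_\nu(x)\bigr)^2\to0 .$$
The next lemma is the usual co-area argument.

\begin{lemma}\label{fol}
Let $X$ be parabolic, $A\subset X$ non-empty, and $R,\varepsilon>0$. Then there is a finite non-empty $\Phi\subset A$ such that at most $\varepsilon|\Phi|$ points of $A\setminus\Phi$ lie within distance $R$ of $\Phi$.
\end{lemma}

\begin{proof}
Sum over the pairs $a,a'\in A$ at distance at most $R$. By the Cauchy--Schwarz inequality, for $\varphi=\varphi_\nu$ with large $\nu$,
$$\sum_{a,a'}|\varphi(a)^2-\varphi(a')^2|\leq C_{k,R}\,E(\varphi)^{1/2}\Bigl(\sum_A\varphi^2\Bigr)^{1/2}\leq\varepsilon\sum_A\varphi^2 .$$
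Put $\Phi_t=\{a\in A:\varphi(a)^2>t\}$. The right side is $\varepsilon\int_0^\infty|\Phi_t|\,dt$. The left side is at least the integral of the number of pairs with $a\in\Phi_t$, $a'\notin\Phi_t$. Hence some non-empty $\Phi_t$ has the required property.
\end{proof}

The aim of this section is the following result.

\begin{theorem}\label{trees}
Let $X,Y$ be parabolic trees, at least one of them infinite. If $b(X\times Y)<\infty$, then $X$ or $Y$ is elementary.
\end{theorem}

Until the end of the section we assume that $X,Y$ is a counterexample, with $Y$ infinite.

\subsection{Typical cycle lengths}
A {\it model} is a system $L$ on the set $\Z$, with permutations $\lambda_j$, of one of two kinds. In a {\it cyclic} model, one $\lambda_j$ is $i\mapsto i+1$. In a {\it dihedral} model, one $\lambda_j$ exchanges $i$ and $i+1$ for all even $i$, and another does so for all odd $i$. In both cases the remaining $\lambda_j$ are trivial.

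All cycles of $\lambda_j$ have the same length $m_j\in\{1,2,\infty\}$. We denote by $\kappa(i)$ the color that sends $i$ to $i+1$; it depends only on the parity of $i$. By convention every length divides $\infty$, and $\infty$ divides only itself.

\begin{lemma}\label{model}
There is a model $L$ such that $b(X\times L)=b(Y\times L)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{fol} there are finite sets $S'_n\subset Y$ with $o(|S'_n|)$ boundary points; necessarily $|S_n'|\to\infty$. Choose $S_n\subset X$ in the same way if $X$ is infinite, and put $S_n=X$ otherwise. Let $e_j(\cdot)$ be the length of the cycle of color $j$ through a point. Passing to a subsequence, we may assume that the distributions of $e_j$ on $S_n$ and $S'_n$ converge to probability measures $\mu_j$ and $\mu'_j$ on the compact space $\N\cup\{\infty\}$.

A cycle that meets a finite set without being contained in it passes through a boundary point. Therefore, for $\Sigma=S_n$, $S_n'$ or $S_n\times S_n'$,
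$$c_j(\Sigma)=\sum_{z\in\Sigma}1/e_j(z)+o(|\Sigma|).$$
Every component of the forest $\Gamma(S'_n)$ contains a boundary point, so $\chi(S_n')=o(|S_n'|)$. Further, $\chi(S_n\times S'_n)\geq-b(X\times Y)$. Thus \eqref{chi} gives
\begin{equation}\label{dens}
\sum_j\int\frac{d\mu_j'(e')}{e'}=k-1\leq\sum_j\iint\frac{d\mu_j(e)\,d\mu'_j(e')}{\lcm(e,e')} .
\end{equation}
It follows that every atom of $\mu_j$ divides every atom of $\mu_j'$.

If $X$ were finite, the orders $n_j$ of its permutations would therefore satisfy $\sum(1-1/n_j)\leq1$, and $X$ would be elementary. So $X$ is infinite. By symmetry, $\mu_j$ and $\mu'_j$ are concentrated at the same point $m_j$. By \eqref{dens} we have $\sum(1-1/m_j)=1$, so the $m_j$ are the cycle lengths of a model $L$.

Fix $R$. For all but $o(|S_n'|)$ points $y\in S_n'$, throughout the ball of radius $R$ about $y$ we have $e_j=m_j$ if $m_j<\infty$, and $e_j>2R+1$ if $m_j=\infty$. As $Y$ is a tree, such a ball is a copy of an interval of $L$. Hence $Y$ contains infinitely many disjoint copies of any finite interval of $L$.

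Suppose that $\Gamma(X\times L)$ has a circuit, and let $\Sigma$ be its set of points. Then $\chi(\Sigma)\leq0$. Copies of a long interval give infinitely many disjoint copies $\Sigma'\subset X\times Y$ of $\Sigma$. Points lying in a common cycle still do so in a copy, so $c_j(\Sigma')\leq c_j(\Sigma)$ and $\chi(\Sigma')\leq0$. We obtain infinitely many edge-disjoint circuits in $\Gamma(X\times Y)$, a contradiction. The same argument applies to $Y\times L$.
\end{proof}

Fix this model. Call a cycle of color $j$ {\it exceptional} if its length is not divisible by $m_j$. Exceptional cycles are finite.

\begin{lemma}\label{exc}
Each of $X$, $Y$ has at most two exceptional cycles.
\end{lemma}

\begin{proof}
The automorphism group $\Lambda$ of $L$ is infinite cyclic or infinite dihedral, and is simply transitive on $L$. It acts on the forest $\Gamma(X\times L)$ freely on edges, and the quotient is the tree $\Gamma(X)$. The vertices with non-trivial stabilizers are those over exceptional cycles. By Bass--Serre theory \cite{Se}, the stabilizer of a component is a free product with one non-trivial factor for each exceptional cycle. No subgroup of $\Lambda$ is a free product of three non-trivial groups.
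\end{proof}

\subsection{Sheets and links}
A {\it sheet} of $X$ is a sequence $s=(s_i)_{i\in\Z}$ with $s_{i+1}=\alpha_{\kappa(i)}s_i$. At each {\it level} $i$, exactly one sheet passes through a given point.

The {\it moves} at level $i$ are the permutations $\alpha_j$ with $m_j=1$ and, if $L$ is dihedral, also $\alpha_{\kappa(i)}^2$. Their colors are $j$ and $\kappa(i)$ respectively. If a move at level $i$ sends $s_i$ to $t_i\neq s_i$, we say that it defines a {\it link} of that level and color between the sheets $s$ and $t$. The points $(s_i,i)$ and $(t_i,i)$ of $X\times L$ then lie in one cycle of that color.

Let $A$ be the set of points displaced by some move. It is non-empty because $X$ is not elementary. Given a finite set $K\subset X$, call the points of $A\cup K$ {\it marked}.

\begin{lemma}\label{sheets}
Let $C=20(2+|K|)$. For every even $W>0$ there is a set $S$ of $n\geq2$ sheets, joined into a tree by $n-1$ links of levels $0\leq i<W$, such that $s_i$ is marked for at most $Cn$ pairs $(s,i)$ with $s\in S$, $|i|\leq2W$.
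\end{lemma}

\begin{proof}
By Lemma \ref{fol}, there is a finite non-empty $\Phi\subset A$ with at most $2|\Phi|$ points of $A$ within distance $3W+2$ of it. For each level $0\leq i<W$ and each move $\theta$ at this level, consider the links from $x$ to $\theta x$, where $x\in\Phi$ and $\theta x\neq x$. They form disjoint paths and polygons, possibly with two sides. Discard one link from each polygon. Every $x\in\Phi$ is displaced at $W/2$ levels at least, so at least $W|\Phi|/4$ links remain.

The remaining links form a forest on the set of sheets. Otherwise some $l$ sheets are joined by $l$ of them. Let $\Sigma\subset X\times L$ consist of the $l(W+1)$ points $(s_i,i)$ of these sheets with $0\leq i\leq W$. As edges take the $l$ links and the $lW$ pairs of consecutive points $(s_i,i)$, $(s_{i+1},i+1)$, the latter with color $\kappa(i)$. The edges of each color form a forest. This is clear unless links and consecutive pairs share a color, which happens only in the dihedral case. There, the edges of color $\kappa(i)$ on the levels $i,i+1$ form a forest on level $i$ with pendant edges attached. Lemma \ref{count} now contradicts $b(X\times L)=0$.

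Hence at least $W|\Phi|/4$ sheets carry remaining links. For $|i|\leq 2W$ these sheets stay within distance $3W+2$ of $\Phi$. So they give at most
$$(4W+1)(2|\Phi|+|K|)\leq CW|\Phi|/4$$
marked pairs $(s,i)$. Some component of the forest is therefore the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
The graph $\Gamma(X\times Y)$ has finitely many circuits. Choose finite sets $K\subset X$, $K'\subset Y$ containing all exceptional cycles, such that every circuit passes through a point of $K\times K'$. Apply Lemma \ref{sheets} to $X,K$ and $Y,K'$ with the same $W$. We obtain sets $S,S'$ of $n,n'$ sheets, and a common constant $C$ independent of $W$.

Shift the levels of $S'$ by an even number $d$ with $0\leq d<W$. This takes sheets to sheets and links to links. Let
$$\Sigma_0=\{(s_i,s'_i,i): s\in S,\ s'\in S',\ 0\leq i\leq 2W\}\subset X\times Y\times L .$$
Call a point of $\Sigma_0$ a {\it coincidence} if both $s_i$ and $s_i'$ are marked. Summed over the $W/2$ values of $d$, the number of coincidences is at most $C^2nn'$. Choose $d$ for which their number $N$ is at most $2C^2nn'/W$. If $W$ is large enough, then
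\begin{equation}\label{few}
(4k+2)N<nn'/4\leq(n-1)(n'-1).
\end{equation}
Let $\Sigma$ be $\Sigma_0$ with the coincidences removed.

Join consecutive points $(s_i,s_i',i)$, $(s_{i+1},s_{i+1}',i+1)$ of $\Sigma$. This gives at least $2Wnn'-2N$ edges. Next, for each link of $S$, say between $s,t$ at level $i$, and each $s'\in S'$ with $s'_i$ unmarked, join $(s_i,s'_i,i)$ to $(t_i,s'_i,i)$. The corresponding move of $Y$ fixes $s'_i$, so these two points lie in one cycle of the color of the link. Do the same with $S$ and $S'$ exchanged. A coincidence prevents at most $4k$ such edges, so their number is at least $(n-1)n'+n(n'-1)-4kN$.

The ends of a link are marked. Hence edges coming from links of $S$ share no vertices with edges coming from links of $S'$. As in Lemma \ref{sheets}, it follows that the edges of each color form a forest. The total number of edges minus $|\Sigma|$ is at least
$$(n-1)(n'-1)-1-(4k+2)N,$$
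which is non-negative by \eqref{few}. By Lemma \ref{count}, $\Gamma(\Sigma)$ contains a circuit.

Project this circuit to $\Gamma(X\times Y)$. The resulting closed walk avoids $K\times K'$. A cycle of $X\times Y\times L$ projects injectively unless its image is exceptional, and exceptional cycles of $X\times Y$ lie in $K\times K'$. So the walk has no backtracking. It therefore contains a circuit avoiding $K\times K'$, a contradiction.
\end{proof}

\section{Monodromy along a grid}\label{s3}

In this section we attach a sequence of parabolic trees to a non-constant entire function $f$. For $t\in\C$, let $\Pi_n=t+(-n,n)^2$. Divide this square into {\it cells} of side $2^{-n}$, and let $G_n$ be the union of their boundaries. Then $G_n\subset G_{n+1}$. Choose free generators of $\pi_1(G_n,t)$, one for each cell, conjugate to the boundaries of the cells. If $f$ is a covering over $G_n$, these generators make $f^{-1}(t)$ a system.

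\begin{lemma}\label{grid}
For almost every $t$ the following holds for all $n$: the grid $G_n$ contains no critical values of $f$, the map $f^{-1}(G_n)\to G_n$ is a covering, and every orbit of the system $f^{-1}(t)$ is parabolic.
\end{lemma}

\begin{proof}
There are countably many critical values. For the second assertion it suffices to show that on almost every horizontal, and likewise vertical, line all segments can be lifted from any initial point. We follow the proof of Gross's star theorem \cite{Ne}.

On a line without critical values, a lift that cannot be completed tends to infinity. We may assume that it starts on one of countably many branches $\psi$ of $f^{-1}$ defined on closed vertical segments $I$ with rational ends. Fix $\psi$ and $l\in\N$. Continue $\psi$ horizontally in a given direction as far as possible, up to length $l$. We obtain a univalent branch on a bounded open set $\Omega$. Let $\delta$ be the outer measure of the set of heights at which the continuation tends to infinity. For large $r$, the image of $J_r=\psi(\Omega)\cap\{|x|=r\}$ under $f$ has length at least $\delta$. Hence
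$$\frac{\delta^2}{2\pi r}\leq\int_{J_r}|f'|^2\,|dx| .$$
The integral of the right side with respect to $r$ is at most the area of $\Omega$. So $\delta=0$.

For the last assertion, let $\varphi_\nu(x)$ equal $1$ for $|x|\leq\nu$, equal $0$ for $|x|\geq\nu^2$, and be linear in $\log|x|$ in between. The function
$$\rho_\nu(w)=\sum_{f(x)=w}|\nabla\varphi_\nu(x)|^2/|f'(x)|^2$$
has area integral $2\pi/\log\nu$. By the Cauchy--Schwarz inequality, the sum of the squared increments of $\varphi_\nu$ along the edges of $f^{-1}(G_n)$ is at most $\int_{G_n}\rho_\nu|dw|$. The area integral of this quantity with respect to $t$ tends to zero. By Fatou's lemma its lower limit is zero for almost every $t$. Since each generator is a finite edge path, $E(\varphi_\nu)\to0$ along a subsequence.
\end{proof}

\begin{lemma}\label{betti}
Let $F$ be a non-constant holomorphic function on a Riemann surface $Z$. Suppose that $F$ is a covering over $G_n$. Then $b(F^{-1}(t))\leq b_1(Z)$.
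\end{lemma}

\begin{proof}
Put $\tilde G=F^{-1}(G_n)$. Up to homotopy, $\Gamma(F^{-1}(t))$ is obtained from $\tilde G$ by attaching a disc along each compact component of $F^{-1}(\partial Q)$, for every cell $Q$. It is therefore enough to show that these curves span a subgroup containing the kernel of $H_1(\tilde G)\to H_1(Z)$.

An element of the kernel is a linear combination of boundaries of relatively compact components of $Z\setminus\tilde G$. Such a component is mapped properly onto a bounded component of $\C\setminus G_n$, that is, onto a cell $Q$. So its boundary consists of compact components of $F^{-1}(\partial Q)$.
\end{proof}

Fix $t$ as in Lemma \ref{grid} and $x_0\in f^{-1}(t)$. Let $X_n$ be the orbit of $x_0$ under $\pi_1(G_n,t)$, and $\tilde G_n$ the component of $f^{-1}(G_n)$ containing $x_0$. By the two lemmas, $X_n$ is a parabolic tree.

Call an entire function {\it elementary} if it is equivalent to $x^d$, $T_d$, $e^x$, $\cos x$ or $\cos\sqrt x$.

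\begin{lemma}\label{elem}
If $X_n$ is elementary for infinitely many $n$, then $f$ is elementary.
\end{lemma}

\begin{proof}
Take a closed disc containing $x_0$. For large $n$, the components of preimages of cells whose closures meet this disc are small Jordan domains. Their closures cover the disc, so the union of their boundaries is connected. Thus every point of $f^{-1}(G_m)$ lies in $\tilde G_n$ for all large $n$.

For the given $n$, at most two cells have generators acting non-trivially on $X_n$. Pass to a subsequence along which these cells converge to points of $\C\cup\{\infty\}$. Let $\Delta$ be the set of finite limits, so $|\Delta|\leq2$.

Let $Q$ be a closed square with sides on some $G_m$, disjoint from $\Delta$. In $G_n$ the loop $\partial Q$ is a product of conjugates of boundaries of the cells inside $Q$. So all its lifts in $\tilde G_n$ are closed for large $n$ in the subsequence. Hence every lift of $\partial Q$ is closed, and bounds a domain mapped univalently onto the interior of $Q$. Every component of the preimage of the interior has a boundary point, and so is one of these domains. Thus $f$ is a covering over $\C\setminus\Delta$.

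If $|\Delta|\leq1$, then $f$ is equivalent to $x^d$ or $e^x$. If $|\Delta|=2$, the same argument shows that the local monodromy at each point of $\Delta$ has order at most two. Normalize $\Delta=\{\pm1\}$. Then $f$ is isomorphic to the map $\C/H\to\C$ induced by $\cos z$, where $H$ is a subgroup of $\{z\mapsto\pm z+2\pi m\}$ with $\C/H\cong\C$. The group $H$ is trivial, of order two, or infinite dihedral. These cases give $\cos x$, $\cos\sqrt x$ and $T_d$, up to equivalence.
\end{proof}

\section{Solutions of equation \eqref{main} for irreducible pairs}\label{s4}

\subsection{Preliminaries}
Let $Z$ be the normalization of the curve $f(x)=g(y)$, let $p,q:Z\to\C$ be the projections to $x,y$, and put $F=f\circ p=g\circ q$. Solutions of \eqref{main} are the pairs $u=p\circ\psi$, $v=q\circ\psi$ with non-constant holomorphic $\psi:\C\to Z$. They exist if and only if some component of $Z$ is isomorphic to $\C$ or $\C^*$.

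If $f(x)=g(y)$ and the multiplicities at $x,y$ are $e,e'$, then $Z$ has $\gcd(e,e')$ points over $(x,y)$. At each of them $q$ has multiplicity $e/\gcd(e,e')$.

We use Nevanlinna's second main theorem \cite{Ne} in the following form. Suppose that a function is holomorphic on $\C$ or $\C^*$ and is not rational. If all but finitely many of its $c_j$-points have multiplicity at least $n_j$, where the $c_j\in\C$ are distinct, then
\begin{equation}\label{smt}
\sum_j(1-1/n_j)\leq1 .
\end{equation}
In particular, at most two values have only finitely many simple preimages.

We also need the following consequence of Theorems 7.2 and 8.1 of Pakovich \cite{P09} (see also Bilu and Tichy \cite{BT}).

\begin{theorem}\label{laur}
Let $A,B$ be non-constant polynomials and $L_1,L_2$ Laurent polynomials with $A\circ L_1=B\circ L_2$ and $\C(L_1,L_2)=\C(z)$.

{\rm a)} Either both $L_1,L_2$ have degree at most $6$, or one of them has at most two finite critical values.

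{\rm b)} There are polynomials $U,A_1,B_1$ with $A=U\circ A_1$, $B=U\circ B_1$ and $A_1\circ L_1=B_1\circ L_2$ for which one of the following holds. Either the pair $A_1,B_1$ is irreducible, or, after changes of coordinates of degree one,
$$A_1=T_{nl},\qquad B_1=-T_{ml},\qquad L_2=\tfrac12(z^n+z^{-n}),\qquad l>2 .$$
\end{theorem}

\subsection{One of the functions is elementary}

\begin{proposition}\label{one}
Let $f,g$ be an irreducible pair for which \eqref{main} is solvable, with $g$ transcendental. Then $f$ or $g$ is elementary. If $f$ is a polynomial, then $f$ is elementary.
\end{proposition}

\begin{proof}
Here $Z$ is $\C$ or $\C^*$. If $f$ is a polynomial, then $q$ is rational and has finitely many critical points. For a critical value $c$ of $f$, let $n_c$ be the least common multiple of the multiplicities of $f$ over $c$. All but finitely many $c$-points of $g$ have multiplicity divisible by $n_c$. By \eqref{smt}, either $f$ has at most one critical value, or it has two, both with $n_c=2$. So $f$ is equivalent to $x^d$ or $T_d$.

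Let both functions be transcendental. Choose $t$ satisfying Lemma \ref{grid} for $f$ and $g$, with both fibers infinite. Form the trees $X_n,Y_n$ with base points $x_0,y_0$. The system $F^{-1}(t)$ is the product $f^{-1}(t)\times g^{-1}(t)$, so $b(X_n\times Y_n)\leq1$ by Lemma \ref{betti}. If $X_n$ or $Y_n$ is infinite for some $n$, the same is true for all larger $n$. Then Theorem \ref{trees} and Lemma \ref{elem} finish the proof.

It remains to exclude the case where all $X_n,Y_n$ are finite. Then $\tilde G_n$ contains a closed curve covering $\partial\Pi_n$. It bounds a Jordan domain $U_n\ni x_0$ that $f$ maps properly onto $\Pi_n$. Define $V_n\ni y_0$ similarly. Let $Z_n$ be the component of $F^{-1}(\Pi_n)$ containing $(x_0,y_0)$. By the maximum principle it is a disc or an annulus.

By the Riemann existence theorem, there are polynomials $A,B$, with all critical values in $\Pi_n$, whose restrictions over $\Pi_n$ are isomorphic to $f|_{U_n}$ and $g|_{V_n}$. The normalized component of $A(x)=B(y)$ corresponding to $Z_n$ is obtained from $Z_n$ by attaching punctured discs, so it is $\C$ or $\C^*$. Hence Theorem \ref{laur}, a) applies to the proper maps
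$$p:Z_n\to U_n,\qquad q:Z_n\to V_n .$$

Since $Z$ is connected, the $Z_n$ exhaust it, and the degrees of both maps tend to infinity. So one of the maps, say $q$, has at most two critical values for infinitely many $n$. The set of critical values increases with $n$. It is therefore constant for $n\geq m$, for some $m$, and lies in $V_m$. But then the preimage of the disc $V_m$ in $Z_n$ is connected, and equals $Z_m$. So the degree of $q|_{Z_n}$ is constant for $n\geq m$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Suppose that \eqref{main} is solvable. By Proposition \ref{one} we may assume that $f$ is one of $x^n$, $e^x$, $T_n$, $\cos x$, $\cos\sqrt x$.

Let $f=x^n$, and let $r_i$ be those multiplicities of zeros of $g$ that are not divisible by $n$. The Riemann--Hurwitz formula for $q$ gives
$$0\leq\chi(Z)=n-\sum_i\bigl(n-\gcd(n,r_i)\bigr).$$
If there is at most one $r_i$, we get 1). Otherwise there are two, and both greatest common divisors equal $n/2$. Then $f$ and $g$ are $(n/2)$th powers, so irreducibility forces $n=2$, and we get 3).

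Let $f=e^x$. Then $v$ omits the zeros of $g$, so after a translation $g=y^re^h$. The curve is reducible unless $r=1$, which is 2).

In the remaining cases, let $k_+$ and $k_-$ be the numbers of zeros of odd multiplicity of $g-1$ and $g+1$. If $k_++k_-\leq2$, we get 4). For $f=\cos x$ or $\cos\sqrt x$ this inequality holds by \eqref{smt}, since $q$ has infinite degree and each of these zeros has at most one simple preimage under $q$. For $f=T_n$ with $n\geq3$ we have
$$0\leq\chi(Z)=n-k_+\lfloor(n-1)/2\rfloor-k_-\lfloor n/2\rfloor .$$
If $n$ is even and $k_-=0$, then $f+1$ and $g+1$ are squares and the pair is reducible. Apart from this case, $k_++k_-\geq3$ is possible only for $n=3$, $k_++k_-=3$ and for $n=4$, $k_+=2$, $k_-=1$. These are 5) and 6).

Conversely, take any pair from the list. If $f$ is a polynomial, then $q$ is a finite covering with finitely many branch points, and the formulas above give $\chi(Z)\geq0$. So some component of $Z$ is $\C$ or $\C^*$. In case 2), take $u=z+h(e^z)$ and $v=e^z$. In case 4), choose a non-constant entire $v$ for which $P\circ v$ is a square. Then $(g\circ v)^2-1$ is a square, so $g\circ v=\cos\theta$ with $\theta$ entire. Take $u=\theta$ for $f=\cos x$, and $u=\theta^2$ for $f=\cos\sqrt x$. \qed

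\section{Reduction of equation \eqref{main} for polynomial $f$}\label{s5}

In this section we prove Theorem \ref{t2}, by a variant of Fried's reduction \cite[Proposition 2]{Fr}.

Let $M$ be the field of meromorphic functions on $\C$. The components of $Z$ correspond to the monic irreducible factors of $f(x)-g$ in $M[x]$. The coefficients of these factors are algebraic over $\C(g)$, so they generate a finite extension of $\C(g)$ inside $M$. This extension gives a decomposition $g=g_0\circ\eta$, where $g_0$ is a meromorphic function on a compact Riemann surface and $\eta$ maps $\C$ to the complement $R$ of its poles. Hence $R$ is $\C$ or $\C^*$.

Let $Z'$ be the component of $Z$ containing the given solution, and $d$ the degree of $q$ on it. By construction, $Z'$ is the full normalized pullback by $\eta$ of a normalized component $q_0:Z_0\to R$ of the curve $f(x)=g_0(s)$, and $\deg q_0=d$. The surface $Z_0$ is also $\C$ or $\C^*$.

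If $R=\C^*$, then $q_0$ is unbranched. So $\eta$ lifts to $Z_0$, and $d=1$. Thus $Z'$ is the graph of an entire function $x=g_1(y)$, and we take $U=f$, $f_1=x$.

If $R=\C$, then $g_0$ is a polynomial. Apply Theorem \ref{laur}, b) to $A=f$, $B=g_0$ and the projections of $Z_0$, and put $f_1=A_1$, $g_1=B_1\circ\eta$. If $A_1,B_1$ is irreducible, then $d=\deg A_1$. Hence $f_1,g_1$ is irreducible too, and Section \ref{s4} applies, with $f_1$ elementary.

Otherwise $f_1=T_{nl}$, $g_1=-T_{ml}\circ\eta$ and $q_0=\frac12(z^n+z^{-n})$. If $\eta^2-1$ has $k$ zeros of odd multiplicity, then $0\leq\chi(Z')=2n-nk$, so $k\leq2$. Since $T_{ml}(s)^2-1$ is $s^2-1$ times a square, the pair $f_1,g_1$ is of type 4). \qed

\section{Pseudo-prime functions}\label{s6}

We first construct a pair of type 5), and then prove Theorem \ref{t3}.

\subsection{An example}
Choose $y_0\in(0,1)$ such that $\int_0^1(s-y_0)(s-s^3)^{-1/2}ds=0$, and put
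$$\theta(y)=\mu\int_{-1}^y\frac{(s-y_0)\,ds}{\sqrt{s^3-s}},$$
where the real constant $\mu$ is determined by $\theta(0)=\pi$. Integrating along the upper side of the real axis, we find that $\theta(1)=\pi$ and that $\theta(y_0)$ is not real. The monodromy of $\theta$ is generated by $\theta\mapsto-\theta$ and $\theta\mapsto2\pi-\theta$. So $g=\cos\theta$ is entire, with $g(-1)=1$ and $g(0)=g(1)=-1$.

For a meromorphic function $A$, consider the quadratic differential $\omega_A=dA^2/(1-A^2)$. Its simple poles are the simple $\pm1$-points of $A$. We have
\begin{equation}\label{om}
\omega_g=\mu^2\frac{(y-y_0)^2}{y^3-y}\,dy^2 .
\end{equation}
Hence $g^2-1$ has three simple zeros, and all its other zeros are double. In particular, $g$ is transcendental. The pairs $T_3,g$ and $T_4,-g$ are of types 5) and 6). They are irreducible, because the monodromy is transitive on the branches $\cos((\theta+2\pi j)/3)$ and on the branches $\cos((\theta+\pi+2\pi j)/4)$.

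For the pair $T_3,g$ we have $\chi(Z)=0$, so $Z=\C^*$ and
$$T_3\circ p=g\circ q .$$
Here $q$ is a Laurent polynomial of degree three, which we may take to have a double pole at $\infty$ and a simple pole at $0$. The function $p$ has essential singularities at both points. From $9\omega_p=q^*\omega_g$ and \eqref{om} we read off two facts.

First, $p$ has exactly three simple $\pm1$-points $a_1,a_2,a_3$, and both signs occur. Second, apart from double $\pm1$-points, the critical points of $p$ are the three points $b_1,b_2,b_3$ of $q^{-1}(y_0)$. They are simple, and the values $p(b_i)$ are distinct and different from $\pm1$, being the roots of $T_3(x)=g(y_0)$.

\begin{proposition}\label{ex}
The function $u=p(e^z)$ is pseudo-prime, while $T_3\circ u$ is not.
\end{proposition}

\begin{proof}
The second assertion follows from $T_3\circ u=g\circ q(e^z)$. Suppose that $u=A\circ B$ with $A$ transcendental meromorphic and $B$ transcendental entire.

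Consider points $z$ that are congruent modulo $2\pi i$ and have the same image under $B$. The germs $B(z+\zeta)$ have the same value at $\zeta=0$ and the same composition with $A$. The number of different germs is thus at most the multiplicity of $A$ at that value. This proves:

\smallskip
$(*)$ {\it Two such points at which $u'\neq0$ differ by a period of $B$. Among three such points that are simple critical points of $u$, two differ by a period of $B$.}
\smallskip

If $B$ had no non-zero period in $2\pi i\Z$, then by $(*)$ each simple $\pm1$-point of $A$ would have at most three simple preimages under $B$. By \eqref{smt} there would be at most two such points, and $u$ would have finitely many simple $\pm1$-points, which is false. So $B$ has a period $2\pi iN$, with $N\geq1$ minimal. Write $B=\beta(e^{z/N})$. Then
$$p(\zeta^N)=A(\beta(\zeta)),\qquad\zeta\in\C^* .$$

Write $\omega_A=H(s)ds^2$. The function $H(B)B'^2$ is rational in $e^z$, and $T(r,B)\geq cr$ for some $c>0$ and large $r$, since $B$ is periodic. So $T(r,H\circ B)=O(T(r,B))$ outside a set of finite measure. For transcendental $H$ the ratio $T(r,H\circ B)/T(r,B)$ tends to infinity \cite{Cl}. Hence $H$ is rational.

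The function $A$ has a simple $1$-point $s_1$ and a simple $(-1)$-point $s_2$. Every zero or pole of $H$, including $s_1$ and $s_2$, has finitely many simple preimages under $\beta$, because $\beta^*\omega_A$ is rational. If $\beta$ were not rational, \eqref{smt} would give $H=c/((s-s_1)(s-s_2))$. Then $A$ would be entire of polynomial growth, a contradiction. So $\beta$ is a Laurent polynomial.

Since $p$ has two essential singularities, $\beta$ has poles at both $0$ and $\infty$, of orders $d_0$ and $d_\infty$, say. Its degree $D=d_0+d_\infty$ is also the number of its critical points in $\C^*$, counted with multiplicity. Let $H\sim cs^{m-2}$ at infinity. Comparison with \eqref{om} gives $md_\infty=2N$ and $md_0=N$. Hence $3\leq D\leq3N$.

Let $\zeta^N=b_i$. If $A$ were critical at $\beta(\zeta)$, the fiber of $\beta$ through $\zeta$ would consist of $D\geq3$ distinct $N$th roots of $b_i$. This contradicts $(*)$ and the minimality of $N$. So all $3N$ roots of $b_1,b_2,b_3$ are critical points of $\beta$. Therefore $D=3N$, and $\beta$ has no other critical points in $\C^*$. The preimages of $s_1,s_2$ then give $6N$ simple $\pm1$-points of $p(\zeta^N)$, whereas there are only $3N$.
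\end{proof}

\subsection{Proof of Theorem \ref{t3}}
The necessity of the condition follows from Proposition \ref{ex} and from the example of \cite{SH} quoted in the introduction.

For sufficiency, suppose that $f$ has no right factor equivalent to $x^2$ or $T_3$. Let $u$ be entire and $f\circ u=g\circ v$, with $g$ transcendental meromorphic and $v$ transcendental entire. We show that $u$ is not pseudo-prime. As before, write $u=p\circ\psi$, $v=q\circ\psi$, where $\psi$ maps $\C$ to a component $Z'$ of the normalized curve $f(x)=g(y)$. Since $q$ has finite degree, $\psi$ is transcendental and $p$ is not rational.

If $g$ has a pole, then $v$ omits it. So the pole is unique, and we may place it at $0$. Then $q:Z'\to\C^*$ is proper, whence $Z'=\C^*$ and $q=z^d$ in a suitable coordinate. The equality $f\circ p=g(z^d)$ shows that $p$ is meromorphic in $\C$. Thus $u=p\circ\psi$ is not pseudo-prime. The same conclusion holds if $g$ is entire and $Z'=\C$.

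Let $g$ be entire and $Z'=\C^*$, and apply Theorem \ref{t2}. Types 3), 5) and 6) are excluded by the assumption on $f$, and in type 1) all components are isomorphic to $\C$. So we may assume that $f_1=T_n$ and $g_1^2-1=Ph^2$ with $\deg P\leq2$. The map $q$ is branched only over the roots of $P$, with multiplicities at most two. Since $\chi(Z')=0$, there are two distinct roots, say $\pm1$, and all their preimages are double.

It follows that $v=\cos\varphi$ and $g_1(\cos z)=\cos\vartheta(z)$, with $\varphi,\vartheta$ entire. The derivative $\vartheta'$ has period $4\pi$. If $\vartheta$ were a polynomial, it would therefore be linear, and $g_1$ would be a polynomial. So $\vartheta$ is transcendental. Finally, $T_n\circ u=\cos(\vartheta\circ\varphi)$ gives
$$u=\cos\frac{\vartheta\circ\varphi+2\pi j}{n}$$
for some integer $j$. Hence $u$ is not pseudo-prime. \qed

\end{document}
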